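\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Arc}{\mathrm{Arc}}
\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Reach}{{\normalfont\textsc{Reach}}}
\newcommand{\AND}{{\normalfont\textsc{and}}}
\newcommand{\OR}{{\normalfont\textsc{or}}}
\newcommand{\NOT}{{\normalfont\textsc{not}}}
\newcommand{\MAJ}{{\normalfont\textsc{maj}}}
\newcommand{\LREC}{\mathsf{LREC}_{=}}
\newcommand{\LRK}{\mathsf{LREC}_{=}[\mathsf{rk}]}
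\newcommand{\wt}[1]{\langle #1\rangle}

\title{Symmetric Lower Bounds for Directed Reachability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study directed $s$-$t$ reachability in models of logarithmic-space computation that cannot break the symmetry between the vertices of the input graph. One such model is the logic $\LREC$ of Grohe, Gru{\ss}ien, Hernich and Laubner, which expresses counting, tree isomorphism and undirected reachability. They asked whether it also expresses directed reachability.

We prove that it does not. This remains true on acyclic graphs, and after the logic is extended by a matrix rank operator for every prime field $\FF_p$ and by arbitrary numerical predicates. The same statement for ordered graphs would separate $\mathsf L$ from $\mathsf{NL}$.

We also prove a tight $n^{\Omega(\log n)}$ lower bound for directed reachability on the size of symmetric formulas with negation, majority and undirected connectivity gates. The lower bound holds as well for symmetric span programs in any fixed positive characteristic and for symmetric unambiguous branching programs. Without symmetry, these last two models solve the problem in polynomial size.
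\end{abstract}

\section{Introduction}

\subsection{Symmetric computation in logarithmic space}

A machine that decides a graph property receives the vertices in some order. It may use this order, even though its answer does not depend on it. We call a model of computation \emph{symmetric} if it has no such order at its disposal. We consider two kinds of symmetric models.

The first kind are logics on unordered structures. The logic $\LREC$ \cite{GGHL} adds to first-order logic with counting a recursion operator that can be evaluated in logarithmic space. It contains $\mathsf{STC{+}C}$, the logic of undirected reachability with counting, and it captures $\mathsf L$ on trees, on interval graphs and on ordered structures. The logic $\mathsf{FOR}$ \cite{DGHL,GP} instead adds, for each prime $p$, an operator for the rank of a definable matrix over $\FF_p$. It plays a similar role for the classes $\mathsf{Mod}_p\mathsf L$. We write $\LRK$ for the logic that has all of these operators, nested arbitrarily, together with arbitrary predicates on numbers.

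The second kind are non-uniform devices, such as formulas or branching programs, on which the permutations of the vertices act by automorphisms. A basic example is a \emph{switching network}: an undirected graph with edges labeled by literals, which accepts if two designated nodes are joined by a path of true edges. Without symmetry, switching networks of polynomial size compute exactly $\mathsf L/\mathrm{poly}$ \cite{Reingold}. A \emph{span program} \cite{KW} is a family of vectors labeled by literals, which accepts if a target vector lies in the span of the true vectors. We work with the more general \emph{span formulas}. These have arbitrary depth, and each gate may both run a span program on its children and read off the dimension of the span.

\subsection{The reachability problem}

Fix two vertices $s$ and $t$. For a finite set $U$ containing neither of them, let
\[
 \Arc(U)=\{(v,w)\in (U\cup\{s\})\times(U\cup\{t\}) : v\ne w,\ (v,w)\ne(s,t)\}.
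\]

\begin{definition}
A \emph{network} with \emph{interior} $U$ is a digraph on $U\cup\{s,t\}$ whose arcs lie in $\Arc(U)$. For $|U|=n$, the Boolean function $\Reach_n$ has one variable $\mathtt x_{vw}$ for each $(v,w)\in\Arc(U)$, and it accepts the networks that contain a directed path from $s$ to $t$.
\end{definition}

This problem is complete for $\mathsf{NL}$. Repeated squaring \cite{Savitch} solves it with symmetric switching networks of size $n^{O(\log n)}$. If symmetry may be broken, then isolating a path gives parity branching programs \cite{Wigderson} and even unambiguous branching programs \cite{RA} of polynomial size. The latter yield span programs of polynomial size over every field.

Grohe, Gru{\ss}ien, Hernich and Laubner \cite{GGHL} asked whether directed reachability is expressible in $\LREC$. A negative answer follows from $\mathsf L\ne\mathsf{NL}$, and on ordered graphs it is equivalent to this separation.

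\subsection{Our results}

Our main theorem gives the negative answer unconditionally, and for the larger logic.

\begin{theorem}\label{thm:logic}
Let $\varphi(x,y)$ be a formula of $\LRK$. For every sufficiently large $N$ there are acyclic networks $D^0,D^1$ on $N$ vertices such that $t$ is reachable from $s$ in $D^1$ but not in $D^0$, and
\[
 D^0\models\varphi(s,t)\iff D^1\models\varphi(s,t).
\]
Moreover, no sentence of $\LRK$ defines the class of acyclic digraphs.
\end{theorem}

Thus transitive closure logic is contained in neither $\LREC$ nor $\mathsf{FOR}$, and $\mathsf{STC{+}C}$ is strictly weaker than transitive closure logic with counting. Our second theorem shows that repeated squaring is optimal for symmetric span formulas, up to the constant in the exponent.

\begin{theorem}\label{thm:formula}
Fix a prime $p$. Every symmetric span formula for $\Reach_n$ over a field of characteristic $p$ has size $n^{\Omega(\log n)}$.
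\end{theorem}

\begin{corollary}\label{cor:models}
$\Reach_n$ requires size $n^{\Omega(\log n)}$ in each of the following models:
\begin{enumerate}[label=\alph*)]
\item symmetric formulas with $\NOT$, $\MAJ$ and undirected connectivity gates, and in particular symmetric switching networks;
\item symmetric span programs in a fixed positive characteristic;
\item symmetric branching programs that count accepting paths modulo a fixed prime, and in particular symmetric unambiguous branching programs.
\end{enumerate}
\end{corollary}

No monotonicity is assumed. Part c) shows that the simulations in \cite{Wigderson,RA} must break symmetry. The hypothesis on the characteristic cannot be dropped, since over $\mathbb Q$ there are symmetric span programs of size $O(n^3)$ (Corollary~\ref{cor:rational}).

\subsection{The lower bound technique}

Lower bounds for symmetric computation usually exhibit two structures that agree on all sentences with a bounded number of variables. This cannot work here. Reachability has first-order formulas with three variables and logarithmic quantifier depth, and it has symmetric circuits of polynomial size.

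We instead build a pair of networks, one connected and one disconnected, that a given formula cannot tell apart inside any surrounding graph. The pair is enlarged once for each operator in the formula, by the substitution framework of Section~\ref{sec:framework}. For linear-algebraic operators, we use an invertible element of a group algebra that behaves like an isomorphism on every small set of vertices (Section~\ref{sec:formula}). For recursion, we play the sizes of orbits against the resource bound of the operator (Section~\ref{sec:apply}). Section~\ref{sec:technique} contains an informal outline.

\subsection{Related work}

\subsubsection{Earlier lower bounds}

The following results are closest to ours.
\begin{itemize}
\item Grohe et al.\ \cite{GGHL} prove that undirected reachability is not definable in the weaker logic $\mathsf{LREC}$, which cannot form quotients. It is definable in $\LREC$.
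\item Dawar and Ferreira Santos \cite{DS} prove that the $\mathsf P$-complete path systems problem is not definable in $\LREC$, so that $\LREC$ does not contain least fixed-point logic. Theorem~\ref{thm:logic} moves this separation down to transitive closure logic.
\item Van Bergerem, Grohe, Kiefer and Oeljeklaus \cite{BGKO} simulate $\LREC$ in counting logic with boundedly many variables and logarithmic quantifier depth. As noted above, this does not exclude reachability.
\item Egri, Larose and Tesson \cite{ELT} prove that directed reachability is not expressible in symmetric Datalog, a monotone language without counting. (There ``symmetric'' refers to the reversibility of rules.)
\item Lower bounds of $n^{\Omega(\log n)}$ for directed reachability are known for \emph{monotone} switching networks, by Potechin \cite{Potechin}, and for \emph{monotone} span programs over any field, by Pitassi and Robere \cite{PR}. These do not assume symmetry and are incomparable with Theorem~\ref{thm:formula}.
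\item He and Rossman \cite{HR} prove tight bounds for invariant $\{\MAJ,\AND,\OR,\NOT\}$-formulas that multiply permutations, a symmetric form of $\mathsf{NC}^1\ne\mathsf L$. Their function is computed by a single undirected connectivity gate.
\end{itemize}

\subsubsection{Earlier techniques}

Supports are a standard tool for symmetric circuits \cite{AD}. Etessami and Immerman \cite{EI} use recursively nested gadgets against transitive closure operators. Linear combinations of permutations that look locally like isomorphisms are a form of Nullstellensatz design; compare Berkholz and Grohe \cite{BG} and the blurring matrices of Lichter \cite{Lichter}. Gr\"adel and Pakusa \cite{GP} use groups of order prime to $p$ against rank operators over $\FF_p$.

In our treatment of recursion, the use of blown-up paths to force large in-degrees comes from \cite{GGHL}. The induction in Lemma~\ref{lem:potential}, where shortening a segment must be paid for by a large orbit, follows the technique of \cite{HR}. Lemma~\ref{lem:shrink} is a bijection argument in the style of Hella \cite{Hella}. Lemma~\ref{lem:quotient} is a finite version of weak elimination of imaginaries for free amalgamation classes (see \cite{MT}). We prove all of these lemmas. The only result that our proofs take from the literature is Lemma~\ref{lem:DM}.

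\section{Preliminaries}

Let $[k]=\{1,\dots,k\}$, and let $\delta_i$ denote the $i$th unit vector. The group $\Sym(U)$ acts on the networks with interior $U$, fixing $s$ and $t$. For such a network $H$ and $S\subseteq U$, let $H|_S$ be the network induced on $S\cup\{s,t\}$. Every arc of a network has an interior endpoint, so $H|_\emptyset$ does not depend on $H$.

A \emph{pair} $P=(G^0,G^1)$ consists of two acyclic networks with the same interior, such that $t$ is reachable from $s$ in $G^1$ but not in $G^0$. Its size $|P|$ is the number of vertices of either network. A \emph{context} is a digraph $C$ with an ordered pair of distinct marked vertices. For a network $G$, we form $C[G]$ from the disjoint union of $C$ and $G$ by identifying $s$ and $t$ with the marked vertices.

\subsection{Supports}

Let $\Sym(U)$ act on a finite set $T$. A set $S\subseteq U$ \emph{supports} $a\in T$ if every permutation that fixes $S$ pointwise fixes $a$.

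\begin{definition}
The set $T$ is \emph{$k$-supported} if each $a\in T$ is assigned a support $\supp(a)$ of size at most $k$, with $\supp(\pi a)=\pi\,\supp(a)$ for all $\pi$. On products we put $\supp(a,b)=\supp(a)\cup\supp(b)$.

Let $f_H$ be a function on $T$ for each network $H$ with interior $U$. We call $f$ \emph{equivariant} if $f_{\pi H}(\pi a)=f_H(a)$ for all $\pi,H,a$. We call $f$ \emph{local} if, in addition, for each $a$ the value $f_H(a)$ depends only on $H|_{\supp(a)}$. Relations are treated as $\{0,1\}$-valued functions.
\end{definition}

If $S\cup S'\ne U$, then the pointwise stabilizers of $S$ and $S'$ generate that of $S\cap S'$. Suppose that $|U|>2k$ and every element of $T$ has a support of size at most $k$. Then every element has a least support of size at most $k$, and these \emph{least supports} make $T$ a $k$-supported set.

\begin{lemma}[{\cite[Theorem 5.2B]{DM}}]\label{lem:DM}
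Let $|U|=n\ge10$ and $1\le r\le n/4$. For every subgroup of $\Sym(U)$ of index less than $\binom nr$, there is a set $S$ with $|S|<r$ such that the subgroup contains all even permutations fixing $S$ pointwise.
\end{lemma}

\subsection{Span formulas}

\begin{definition}
A \emph{span formula} over a field $\FF$ is a finite rooted tree. Each leaf is labeled by $0$, $1$, $\mathtt x_{vw}$ or $\neg\mathtt x_{vw}$, where $(v,w)\in\Arc(U)$. Each other node $g$, called a gate, carries
\begin{itemize}[nosep]
\item an $\FF$-vector space $X_g$ and a target $\tau_g\in X_g$,
\item a vector $\xi_j\in X_g$ for each child $j$ of $g$, and
\item a function $o_g:\NN\times\{0,1\}\to\{0,1\}$.
\end{itemize}
The value of $g$ on a network $H$ is $g(H)=o_g(\dim Y,[\tau_g\in Y])$, where $Y$ is the span of the vectors $\xi_j$ of the children with $j(H)=1$. The \emph{size} of the formula is its number of leaves.

The formula is \emph{symmetric} if $\Sym(U)$ acts on the rooted tree by automorphisms and on $\bigoplus_gX_g$ linearly, in such a way that $\pi X_g=X_{\pi g}$, $\pi\tau_g=\tau_{\pi g}$, $\pi\xi_j=\xi_{\pi j}$ and $o_{\pi g}=o_g$, and the label of a leaf $\pi j$ is the image under $\pi$ of the label of $j$. It has \emph{width} $k$ if every node has a support of size at most $k$.
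\end{definition}

In a symmetric formula, $(\pi g)(\pi H)=g(H)$. A span program is a single gate that outputs $[\tau_g\in Y]$. Taking the $\xi_j$ linearly independent and $\tau_g=0$ gives $\AND$, $\OR$, $\NOT$ and $\MAJ$ gates.

An \emph{undirected connectivity gate} is a switching network whose edges are labeled by the children of the gate. It is a span gate over $\FF_2$: an edge $\{\alpha,\beta\}$ receives the vector $\delta_\alpha+\delta_\beta$, and the target is formed in the same way from the two designated nodes. A formula with such gates is symmetric if the group action extends to their graphs, respecting edge labels and designated nodes.

Suppose that a symmetric formula has width $k\ge1$ and that $|U|\ge3k$. We then give its nodes their least supports, which have two properties.
\begin{enumerate}[label=(S\arabic*)]
\item If $j$ is a child of $g$, then $\supp(g)\subseteq\supp(j)$, since a permutation that fixes $j$ fixes $g$.
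\item The support of a leaf contains the interior endpoints of its literal. Otherwise some transposition outside the support would change the literal.
\end{enumerate}

\subsection{The logic}

Consider a finite digraph, possibly with loops, in which each vertex $\alpha$ has a label $\Lambda(\alpha)\subseteq\NN$. Write $\deg^-$ for the in-degree. For a \emph{resource} $\ell\in\NN$, define recursively
\begin{equation}\label{eq:rec}
 \Rec(\alpha,\ell)\iff \ell>0\ \text{ and }\
 \Big|\Big\{\beta:\ \alpha\to\beta,\ \Rec\Big(\beta,\Big\lfloor\frac{\ell-1}{\deg^-(\beta)}\Big\rfloor\Big)\Big\}\Big|\in\Lambda(\alpha).
\end{equation}

On a digraph with $N$ vertices, the variables of $\LRK$ range either over vertices or over the numbers $\{0,\dots,N\}$. A tuple of numbers is read as an integer in base $N+1$. The atoms are adjacency, equality, and arbitrary predicates on number variables, which may depend on $N$. Formulas are closed under Boolean connectives, quantifiers, and the following operators. Here $\bar u,\bar v,\bar w$ may mix both sorts, $\bar\mu,\bar\nu$ are tuples of number variables, and subformulas may have further free variables, called parameters.
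\begin{itemize}
\item $\#\bar u\,\psi=\bar\nu$ says that exactly $\bar\nu$ values of $\bar u$ satisfy $\psi$.
\item For a prime $p$, $\mathsf{rk}_p(\bar u,\bar v,\bar\mu)\,\psi=\bar\nu$ says that a certain matrix has rank $\bar\nu$ over $\FF_p$. Its entry in row $\bar a$ and column $\bar b$ is the number of $\bar\mu$ with $\psi(\bar a,\bar b,\bar\mu)$.
\item $[\mathsf{lrec}_{\bar u,\bar v,\bar\mu}\,\psi_=,\psi_E,\psi_\Lambda](\bar w,\bar\nu)$, where $\bar u,\bar v,\bar w$ range over the same set $T$ of tuples, is evaluated as follows. Let $\approx$ be the equivalence relation on $T$ generated by $\psi_=(\bar u,\bar v)$. The \emph{quotient graph} on $T/{\approx}$ has an arc $[\bar a]\to[\bar b]$ whenever $\psi_E(\bar a,\bar b)$ holds. The label of a class consists of all $\bar\mu$ such that $\psi_\Lambda(\bar a,\bar\mu)$ holds for some $\bar a$ in the class. The formula says that $\Rec([\bar w],\bar\nu)$ holds in this graph.
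\end{itemize}
Without rank operators, and with $\le$ as the only numerical predicate, this is $\LREC$.

\section{Symmetric formulas for $\Reach_n$}\label{sec:upper}

\begin{lemma}
$\Reach_n$ has symmetric switching networks of size $n^{O(\log n)}$, and symmetric span programs of size $n^{O(\log n)}$ over every field.
\end{lemma}

\begin{proof}
Let $\Psi_0(v,w)$ be $1$ if $v=w$, $\mathtt x_{vw}$ if $(v,w)\in\Arc(U)$, and $0$ otherwise. Let
\[
 \Psi_{i+1}(v,w)=\bigvee_{z\in U\cup\{s,t\}}\big(\Psi_i(v,z)\wedge\Psi_i(z,w)\big).
\]
For $i=\lceil\log_2(n+1)\rceil$, the symmetric formula $\Psi_i(s,t)$ computes $\Reach_n$ and has $(2n+4)^i$ leaves. Reading $\wedge$ as series and $\vee$ as parallel composition gives a switching network. Replacing each edge $\{\alpha,\beta\}$ by the two vectors $\pm(\delta_\alpha-\delta_\beta)$ gives a span program.
\end{proof}

A \emph{branching program} is an acyclic multigraph with a source and a sink, whose edges are labeled by literals or constants. Its size is its number of nodes and edges. An \emph{accepting path} leads from the source to the sink along true edges, and the program is \emph{unambiguous} if no input has two such paths. It is symmetric if $\Sym(U)$ acts on it, compatibly with the labels and fixing the source and the sink. The usual translation to span programs preserves symmetry.

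\begin{lemma}\label{lem:bp}
For every symmetric branching program of size $m$ and every field $\FF$, there is a symmetric span program over $\FF$ of size $O(m)$ that accepts exactly when the number of accepting paths is nonzero in $\FF$.
\end{lemma}

\begin{proof}
Take an unknown $y_\alpha$ for each node and $y_e$ for each edge. For an edge $e$ leaving $\alpha$, give the equation $y_e=y_\alpha$ the label of $e$, and give $y_e=0$ the negated label. Give the label $1$ to the equation $y_{\mathrm{source}}=1$, to $y_\alpha=\sum_{e\text{ enters }\alpha}y_e$ for each other node $\alpha$, and to $y_{\mathrm{sink}}=0$. Without this last equation, the true equations have a unique solution, in which $y_{\mathrm{sink}}$ is the number of accepting paths. So this number is nonzero if and only if the true equations span the equation $0=1$.
\end{proof}

\begin{corollary}\label{cor:rational}
$\Reach_n$ has symmetric span programs of size $O(n^3)$ over $\mathbb Q$.
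\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:bp} to the program with source $(s,0)$, sink $(t,n+1)$, edges $(v,i)\to(w,i+1)$ labeled $\mathtt x_{vw}$, and edges $(t,i)\to(t,i+1)$ labeled $1$.
\end{proof}

\section{Overall technique}\label{sec:technique}

We first describe the proof of Theorem~\ref{thm:formula} for a single span program. Suppose that the program accepts $G^1$, so that its target is a combination of vectors that are true on $G^1$. If there were an isomorphism from $G^1$ to $G^0$, we could apply it to this combination and conclude that $G^0$ is accepted. In a program of width $k$, each vector involves only $k$ vertices, and much less than an isomorphism is needed. It suffices to have a linear combination of permutations, with coefficients summing to $1$, in which on each set of $k$ vertices everything but partial isomorphisms cancels.

We obtain such a combination from a graph of constant size whose nodes can be switched on and off. One setting of the switches leaves exactly $p$ paths, and another leaves none. In characteristic $p$, there is a combination of automorphisms that carries one setting to the other as far as any single node can see. We then replace each node by a copy of the construction itself. If the observed vertices all lie in one copy, the outer combination matches that copy with an identical one. If they do not, each copy contains fewer of them, and we use induction. Each level of nesting therefore handles one more vertex, and $\Omega(\log n)$ levels fit into $n$ vertices.

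For Theorem~\ref{thm:logic}, suppose that the subformulas of some operator cannot distinguish $G^0$ from $G^1$ when their free variables lie outside the copy. We encode an arbitrary network $H$ by using $G^1$ for its arcs and $G^0$ for its non-arcs. On the encoded graph, the subformulas become local functions of $H$. It thus suffices to defeat a single operator applied to local functions.

For rank, counting and undirected connectivity, this follows from the formula lower bound. For recursion, we first show that the vertices of the quotient graph have small supports. We take $H$ to consist of two long paths in which every vertex has many twins, and we keep a long segment that the current support does not touch. A step that enlarges the support may shorten the segment, but at most $k$ such steps occur before a vertex has to be dropped. Dropping a vertex leads to a large in-degree, since any twin could have been dropped instead. So the resource runs out before the segment does.

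\section{The formula lower bound}\label{sec:formula}

Fix a prime $p$ and a field $\FF$ of characteristic $p$. Let $q=5$ if $p=3$, and $q=3$ otherwise. Extending the field changes neither dimensions nor membership in spans, so we may assume that $\FF$ contains a primitive $q$th root of unity $\zeta$.

Let $u=\sum_\gamma u_\gamma\gamma$ belong to the group algebra of a permutation group, and let $\sigma$ be a partial map on the permuted set. The \emph{weight} of $\sigma$ is
\[
 u\wt\sigma=\sum_{\gamma\text{ extends }\sigma}u_\gamma .
\]
In particular, $u\mapsto u\wt\emptyset$ is an algebra homomorphism to $\FF$, and $u\wt{v\mapsto v'}$ is the $(v',v)$ entry of the matrix of $u$ in the permutation representation.

\subsection{The basic gadget}

Let $m=4p$ and $A=\ZZ_q^m$, with coordinates indexed by $\ZZ_m=\{0,\dots,m-1\}$. The \emph{skeleton} is the digraph on $W=W_1\sqcup W_2\sqcup W_3$, where $W_1$ and $W_3$ are copies of $A$ and $W_2=\ZZ_m\times\ZZ_q$. For all $i\in\ZZ_m$, it has the arcs $a\to(i,a_i)$ for $a\in W_1$ and $(i,a_i)\to a$ for $a\in W_3$.

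Each $z\in A$ gives an automorphism $[z]$ of the skeleton, by $a\mapsto a+z$ and $(i,r)\mapsto(i,r+z_i)$. The cyclic shift $\rho$, given by $(\rho a)_{i+1}=a_i$ and $\rho(i,r)=(i+1,r)$, is another automorphism. Let $\Gamma$ be the group that these generate.

Split $\ZZ_m$ into the \emph{halves} $J^1=\{0,\dots,2p-1\}$ and $J^0=\{2p,\dots,4p-1\}$, and let
\[
 c=(\underbrace{0,\dots,0}_{p},\underbrace{1,\dots,1}_{p},\underbrace{2,\dots,2}_{p},\underbrace{1,\dots,1}_{p})\in A .
\]
For $b\in\{0,1\}$, let $\theta^b\in\{0,1\}^W$ select the node $0\in W_1$, the nodes $J^b\times\ZZ_q\subseteq W_2$ and the node $c\in W_3$. Paths from $W_1$ to $W_3$ through selected nodes correspond to indices $i\in J^b$ with $c_i=0$. So $\theta^1$ has $p$ such paths and $\theta^0$ has none.

For a vector $a$ over $\ZZ_q$, write $\zeta^a$ for the column vector with entries $\zeta^{a_i}$.

\begin{lemma}\label{lem:matrix}
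For each nonzero $j\in\ZZ_q$ there is a matrix $M^j\in\FF^{m\times m}$ with $(M^j)^2=I$, whose nonzero entries have their row and column in different halves, and such that
\[
 M^j\zeta^{ja}=\zeta^{ja}\quad\text{and}\quad(\zeta^{-ja})^{\top}M^j=(\zeta^{-ja})^{\top}\qquad\text{for }a\in\{0,c\}.
\]
\end{lemma}

\begin{proof}
Let $c'$ and $c''$ be the restrictions of $c$ to $J^1$ and $J^0$, and let $\mathbf 1$ be the all-ones vector. We may take $M^j=\left(\begin{smallmatrix}0&R^{-1}\\R&0\end{smallmatrix}\right)$ for any invertible $R\in\FF^{2p\times2p}$ such that
\[
 R\mathbf 1=\mathbf 1,\qquad R\zeta^{jc'}=\zeta^{jc''},\qquad
 \mathbf 1^\top R=\mathbf 1^\top,\qquad(\zeta^{-jc''})^\top R=(\zeta^{-jc'})^\top .
\]
Let $K\le\FF^{2p}$ be the two-dimensional space of vectors that are constant on the first $p$ and on the last $p$ coordinates. Since $0,j,2j$ are distinct in $\ZZ_q$, the vector $\mathbf 1$ together with any one of $\zeta^{\pm jc'},\zeta^{\pm jc''}$ is a basis of $K$. Since $p=0$ in $\FF$, we have $K\le K^\perp$. Write $K^\perp=K\oplus K'$ and $\FF^{2p}=K^\perp\oplus K''$.

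We let $R$ preserve each of $K$, $K'$ and $K''$. On $K$, the first two equations define an invertible map. On $K'$, take the identity. The dot product identifies $K$ with the dual of $K''$, so the last two equations, restricted to $K''$, define an invertible map on $K''$. These two equations also hold on $K^\perp$, where both sides vanish.
\end{proof}

\begin{lemma}\label{lem:gadget}
There is $u\in\FF[\Gamma]$ with $u^2=1$ and $u\wt\emptyset=1$ such that, for all $v,v'\in W$ and $b\in\{0,1\}$,
\[
 u\wt{v\mapsto v'}\ne0\quad\Longrightarrow\quad\theta^b_v=\theta^{1-b}_{v'} .
\]
\end{lemma}

\begin{proof}
For $\lambda\in A$ let $e_\lambda=q^{-m}\sum_{z\in A}\zeta^{-\lambda\cdot z}[z]$. These are orthogonal idempotents with sum $1$. They satisfy $[z]e_\lambda=\zeta^{\lambda\cdot z}e_\lambda$ and $\rho e_\lambda=e_{\rho\lambda}\rho$. Let $e_*$ be the sum of those $e_\lambda$ for which $\lambda$ has at least two nonzero coordinates. For $j\ne0$ put
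\[
 E^j_{i'i}=\rho^{i'-i}e_{j\delta_i}=e_{j\delta_{i'}}\rho^{i'-i}.
\]
For fixed $j$, these elements multiply like matrix units. Define
\[
 u=\rho^{2p}e_0+\sum_{j\ne0}\ \sum_{i,i'\in\ZZ_m}M^j_{i'i}E^j_{i'i}+e_* .
\]
The idempotents $e_0$, $e_*$ and $\sum_ie_{j\delta_i}$ (for $j\neq0$) are central and orthogonal. Since $\rho^{4p}=1$ and $(M^j)^2=I$, it follows that $u^2=1$. Also $e_\lambda\wt\emptyset$ is $1$ for $\lambda=0$ and $0$ otherwise, so $u\wt\emptyset=1$. As $\Gamma$ preserves the three layers of $W$, we can check the implication in each layer separately.

Consider $W_2$, and let $F_i\le\FF^{W_2}$ be spanned by $\{i\}\times\ZZ_q$. The group $A$ acts on $F_i$ through its $i$th coordinate. Hence $e_\lambda$ preserves $F_i$, and annihilates it unless $\lambda$ is a multiple of $\delta_i$. So $uF_i$ lies in the sum of $F_{i+2p}$ and of those $F_{i'}$ for which some $M^j_{i'i}$ is nonzero. All these indices lie in the half that does not contain $i$, as required.

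On $W_1$ and $W_3$ the two selections agree. It therefore suffices to show that, in the action of $u$ on $\FF^A$, the row and the column indexed by $a\in\{0,c\}$ are those of the identity matrix. The vectors $f_\lambda=e_\lambda\delta_0$ form a basis of $\FF^A$ with $\rho f_\lambda=f_{\rho\lambda}$. Therefore
\[
 uf_{j\delta_i}=\sum_{i'}M^j_{i'i}f_{j\delta_{i'}}\quad(j\ne0),\qquad uf_\lambda=f_\lambda\quad\text{for all other }\lambda .
\]
We have $\delta_a=\sum_\lambda\zeta^{\lambda\cdot a}f_\lambda$, so the first equation of Lemma~\ref{lem:matrix} gives $u\delta_a=\delta_a$. The $a$-coordinate of $f_\lambda$ is $q^{-m}\zeta^{-\lambda\cdot a}$, so the second equation shows that $u$ preserves the $a$-coordinate of every vector.
\end{proof}

\subsection{Nesting the gadget}

We define pairs $P_{p,h}=(G^0_h,G^1_h)$ with interior $Z_h$, together with invertible elements $w_h\in\FF[\Sym(Z_h)]$ satisfying $w_h\wt\emptyset=1$. Let $Z_0=\{z\}$, let $G^1_0$ be the path $s\to z\to t$, let $G^0_0$ have no arcs, and let $w_0=1$.

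For $h\ge1$, let $Z_h=W\times(Z_{h-1}\cup\{s,t\})$. Given $\theta\in\{0,1\}^W$, the network $B_h(\theta)$ has, for each $v\in W$, a copy of $G_{h-1}^{\theta_v}$ on the vertices with first coordinate $v$. We call it copy $v$. The other arcs are
\begin{itemize}[nosep]
\item $s\to(v,s)$ for $v\in W_1$,
\item $(v,t)\to(v',s)$ for each arc $v\to v'$ of the skeleton, and
\item $(v,t)\to t$ for $v\in W_3$.
\end{itemize}
Let $G^b_h=B_h(\theta^b)$. A directed path can cross copy $v$ exactly when $\theta_v=1$, so $P_{p,h}$ is a pair. Since $|W|+1\le3\cdot5^{4p}\le2^{11p}$, we have
\begin{equation}\label{eq:size}
 3h\le|Z_h|<|P_{p,h}|\le3\cdot2^{11ph}.
\end{equation}

The group $\Gamma$ acts on $Z_h$ through the first coordinate, and $\gamma B_h(\theta)=B_h(\theta\circ\gamma^{-1})$. Let $w_{(v)}$ denote $w_{h-1}$ acting on the interior of copy $v$. These elements commute with one another. Define
\[
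 w_h=\Big(\prod_{v}w_{(v)}^{-\theta^0_v}\Big)\,u\,\Big(\prod_vw_{(v)}^{\theta^1_v}\Big).
\]
This is a product of invertible elements whose coefficients sum to $1$. Using $u^{-1}=u$ and $w_{(\gamma v)}\gamma=\gamma w_{(v)}$, we get for $\{b,b'\}=\{0,1\}$ that
\begin{equation}\label{eq:expand}
 w_h^{\,b-b'}=\sum_{\gamma\in\Gamma}u_\gamma\,\gamma\prod_{v\in W}w_{(v)}^{\theta^b_v-\theta^{b'}_{\gamma v}} .
\end{equation}

In the next lemma, $\sigma g$ means $\pi g$ for any $\pi\in\Sym(Z_h)\le\Sym(U)$ that extends $\sigma$.

\begin{lemma}\label{lem:nest}
Consider a symmetric span formula over $\FF$ of width $k\ge1$, on networks with interior $U$, where $|U|\ge3k$. Identify $Z_h$ with a subset of $U$, and let $C$ be a context such that $D^0=C[G^0_h]$ and $D^1=C[G^1_h]$ are networks with interior $U$. Let $g$ be a node with
\[
 |\supp(g)\setminus Z_h|\ge k-h .
\]
If $\{b,b'\}=\{0,1\}$ and $\sigma:\supp(g)\cap Z_h\to Z_h$ satisfies $w_h^{\,b-b'}\wt\sigma\ne0$, then $g(D^b)=(\sigma g)(D^{b'})$.
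\end{lemma}

\begin{proof}
We use induction on $h$ and, for fixed $h$, on the height of $g$. Let $w=w_h^{\,b-b'}$ and $S=\supp(g)\cap Z_h$.

\emph{Case 1: $S$ is empty.} Then $\sigma g=g$. The networks $D^0$ and $D^1$ differ only in arcs that meet $Z_h$, so if $g$ is a leaf we are done by (S2).

Let $g$ be a gate. The group $\Sym(Z_h)$ fixes $g$, so it permutes the children of $g$ and acts on $X_g$, fixing $\tau_g$. Let $Y^b$ and $Y^{b'}$ be the spans computed at $g$ on $D^b$ and $D^{b'}$. For a child $j$ we have
\[
 w\,\xi_j=\sum_{\sigma'}w\wt{\sigma'}\,\xi_{\sigma'j},
\]
where $\sigma'$ ranges over the injections $\supp(j)\cap Z_h\to Z_h$. By (S1), the induction hypothesis applies to $j$. So if $j$ is true on $D^b$, then $\sigma'j$ is true on $D^{b'}$ whenever $\sigma'$ has nonzero weight. This shows that $wY^b\subseteq Y^{b'}$. Exchanging $b$ and $b'$ gives $w^{-1}Y^{b'}\subseteq Y^b$. Thus $w$ maps $Y^b$ isomorphically onto $Y^{b'}$. Since also $w\tau_g=\tau_g$, the gate has the same value on both networks.

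\emph{Case 2: $S$ is nonempty.} Since $|\supp(g)|\le k$, we have $h\ge1$. By \eqref{eq:expand}, $\sigma$ has the form $\sigma(v,z)=(\bar\sigma v,\sigma_vz)$. Here $\bar\sigma$ is defined on the nonempty set $W'$ of first coordinates of $S$, and $\sigma_v$ fixes $s$ and $t$ where it is defined on them. We regard $\sigma_v$ as a partial map on $Z_{h-1}$, which is empty if $v\notin W'$. Copies outside $W'$ contribute a factor $1$ to the weight of $\sigma$, so
\[
 0\ne w\wt\sigma=u\wt{\bar\sigma}\prod_{v\in W'}w_{h-1}^{\,\theta^b_v-\theta^{b'}_{\bar\sigma v}}\wt{\sigma_v}.
\]
Choose $\gamma\in\Gamma$ extending $\bar\sigma$. Then
\begin{equation}\label{eq:nonzero}
 w_{h-1}^{\,\theta^b_v-\theta^{b'}_{\gamma v}}\wt{\sigma_v}\ne0\qquad\text{for every }v\in W .
\end{equation}

Start with $g'=g$ and $\theta=\theta^b$, and go through the nodes $v\in W$ one at a time. At step $v$, apply $\sigma_v$, acting in copy $v$, to $g'$, and reset $\theta_v$ to $\theta^{b'}_{\gamma v}$. We claim that no step changes the value $g'(C[B_h(\theta)])$.

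If $\theta^b_v=\theta^{b'}_{\gamma v}$, then $\sigma_v$ is a restriction of the identity by \eqref{eq:nonzero}, and the step does nothing. Otherwise Lemma~\ref{lem:gadget} and $u\wt{\bar\sigma}\ne0$ imply $W'\ne\{v\}$. So $\supp(g)$ meets a copy other than $v$. The same holds for $\supp(g')$, because earlier steps move vertices only within their copies. Hence at least $k-h+1$ elements of $\supp(g')$ lie outside the interior of copy $v$. By \eqref{eq:nonzero}, the lemma for $h-1$ applies to this copy, with the rest of the network as the context. This proves the claim.

After the last step, $\gamma g'=\sigma g$ and $\gamma B_h(\theta)=G^{b'}_h$. Applying $\gamma$, which fixes $C$, gives $g(D^b)=g'(C[B_h(\theta)])=(\sigma g)(D^{b'})$.
\end{proof}

\begin{corollary}\label{cor:width}
Let $k\ge1$. Every symmetric span formula of width $k$ in characteristic $p$, on networks with interior $Z_k$, takes the same value on the two networks of $P_{p,k}$.
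\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:nest} with $h=k$ and $U=Z_k$ to the root, whose support is empty.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:formula}}

\begin{proof}
Let $k=\lfloor\log_2(n/6)/(11p)\rfloor$, where $n$ is large enough that $k\ge1$. Suppose that a symmetric span formula $\Phi$ computes $\Reach_n$ with fewer than $\binom n{k+1}$ leaves. The nodes in one orbit have disjoint subtrees, so every orbit is smaller than $\binom n{k+1}$. By Lemma~\ref{lem:DM}, each node $g$ has a set $S_g$ of at most $k$ vertices such that all even permutations fixing $S_g$ pointwise fix $g$.

By \eqref{eq:size}, the interior $U$ contains two disjoint copies of $Z_k$. Let $\Sym(Z_k)$ act on both copies at once and fix the other vertices. This action is by even permutations. Set to $0$ all variables that have an interior endpoint outside the first copy. We obtain a $\Sym(Z_k)$-symmetric formula that computes reachability on networks with interior $Z_k$. Its node $g$ is supported by the elements of $Z_k$ that have a copy in $S_g$, so it has width $k$. This contradicts Corollary~\ref{cor:width}. Hence the size is at least $\binom n{k+1}=n^{\Omega(\log n)}$.
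\end{proof}

Parts a) and b) of Corollary~\ref{cor:models} are special cases, and part c) follows by Lemma~\ref{lem:bp}.

\section{The substitution framework}\label{sec:framework}

Fix the number $N$ of vertices. A \emph{query} is an isomorphism-invariant function $f(D,\bar a)$ of an $N$-vertex digraph $D$ and a tuple $\bar a$ of its vertices. A formula defines one query for each assignment to its free number variables.

\begin{definition}
A pair $(G^0,G^1)$ \emph{fools} a query $f$ if
\[
 f(C[G^0],\bar a)=f(C[G^1],\bar a)
\]
for every context $C$ for which these digraphs have $N$ vertices, and every tuple $\bar a$ of vertices of $C$. It fools a formula if it fools all queries that the formula defines.
\end{definition}

Let $R=(G^0,G^1)$ be a pair with interior $Z$, and let $H$ be a network with interior $U$. The network $H[R]$ has interior $U\sqcup(\Arc(U)\times Z)$. For each $e=(v,w)\in\Arc(U)$ it contains a copy of $G^1$ if $e$ is an arc of $H$, and a copy of $G^0$ otherwise. This copy has interior $\{e\}\times Z$, with $v$ and $w$ in place of $s$ and $t$. There are no other arcs.

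Then $t$ is reachable from $s$ in $H[R]$ if and only if it is in $H$, and $H[R]$ is acyclic if $H$ is. So for a pair $Q=(H^0,H^1)$, we get a pair $Q[R]=(H^0[R],H^1[R])$ with
\begin{equation}\label{eq:subst}
 |Q[R]|\le|Q|^2\,|R| .
\end{equation}

Let $C$ be a context such that $C[H[R]]$ has $N$ vertices. The vertex set $V$ of this digraph does not depend on $H$, and $\Sym(U)$ acts on it. We make $V$ a $2$-supported set as follows. Vertices of $C$ have empty support, a vertex $v\in U$ has support $\{v\}$, and the support of $(e,z)$ consists of the interior endpoints of $e$. Numbers have empty support. So a tuple of at most $r$ variables ranges over a $2r$-supported set.

\begin{lemma}\label{lem:subst}
If $R$ fools $f$, then $f_H(\bar a)=f(C[H[R]],\bar a)$ is a local function on tuples over $V$. In particular, $Q[R]$ fools $f$ for every pair $Q$.
\end{lemma}

\begin{proof}
Each $\pi\in\Sym(U)$ is an isomorphism from $C[H[R]]$ to $C[(\pi H)[R]]$, which gives equivariance. Suppose that $e\in\Arc(U)$ does not belong to $\Arc(\supp(\bar a))$. Then no entry of $\bar a$ lies in $\{e\}\times Z$. Adding or deleting the arc $e$ exchanges $G^0$ and $G^1$ in this one copy, and the rest of the digraph is a context containing $\bar a$. So $f_H(\bar a)$ does not change. It follows that $f_H(\bar a)$ depends only on $H|_{\supp(\bar a)}$.

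If $\bar a$ lies in $C$, its support is empty and $f_H(\bar a)$ is independent of $H$. This gives the last statement.
\end{proof}

\section{Applying the framework}\label{sec:apply}

For each operator of the logic, we now find a pair whose two networks it cannot distinguish when its arguments are local.

\subsection{Rank, counting and undirected connectivity}

\begin{lemma}\label{lem:linear}
Let $k\ge1$, let $(H^0,H^1)=P_{p,2k}$, and let $T,T'$ be $k$-supported sets over its interior.
\begin{enumerate}[label=\alph*)]
\item If $M_H:T\times T'\to\FF_p$ is local, then $M_{H^0}$ and $M_{H^1}$ have the same rank. In particular, a local subset of $T$ has the same size for $H^0$ and $H^1$.
\item Suppose that $p=2$, that $E_H$ is a local binary relation on $T$, and that $a_0,b_0\in T$ have empty support. Then $a_0$ and $b_0$ are joined by an undirected path in $E_{H^0}$ if and only if they are in $E_{H^1}$.
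\end{enumerate}
\end{lemma}

\begin{proof}
For each $(a,b)$ and each network $K$ with interior $\supp(a,b)$, let the \emph{test} $(a,b,K)$ be the $\AND$ of the constant $1$ and the literals stating that $H|_{\supp(a,b)}=K$. Write $M_K(a,b)$ and $E_K(a,b)$ for the values of the local functions when this test is true.

For a), we build a root gate whose vectors are linear forms in unknowns $y_b$ and $y_{ab}$. Its children are the tests $(a,b,K)$, with vectors $y_{ab}-M_K(a,b)y_b$, and a leaf $1$ for each $a\in T$, with vector $\sum_by_{ab}$. The common zeros of the true forms make up a space isomorphic to $\ker M_H$. So the dimension of their span determines the rank of $M_H$. For every choice of output function at the root, this formula is symmetric and has width $2k$. Corollary~\ref{cor:width} shows that the dimension is the same on $H^0$ and $H^1$. The size of a subset is the rank of a diagonal matrix.

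For b), apply Corollary~\ref{cor:width} to the undirected connectivity gate with node set $T$ and designated nodes $a_0,b_0$, which has an edge from $a$ to $b$ for each test $(a,b,K)$ with $E_K(a,b)=1$.
\end{proof}

\subsection{Recursion}

The aim of this subsection is the following statement.

\begin{theorem}\label{thm:rec}
For all $k,d\ge1$ there is a pair $Q_{k,d}=(H^0,H^1)$ of size $2^{O_k(d)}$ with the following property. Let $T$ be a $k$-supported set over its interior $U$. Let $\approx_H$ and $E_H$ be local binary relations on $T$, and let $\Lambda_H$ be a local function from $T$ to subsets of $\NN$. Suppose that $\approx_H$ is an equivalence relation for every network $H$ with interior $U$.

If $a_0\in T$ has empty support and $\ell<2^{d^2}$, then $\Rec([a_0],\ell)$ has the same truth value in the quotient graphs given by $H^0$ and $H^1$.
\end{theorem}

\subsubsection{Eliminating the quotient}

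The classes of $\approx_H$ vary with $H$. We first represent them by elements of one fixed set.

\begin{lemma}\label{lem:quotient}
Let $T$ and $\approx$ be as in Theorem~\ref{thm:rec}, where $U$ is any set with $|U|\ge3k$. There are a $k$-supported set $T^*$ and maps $\iota_H:T\to T^*$ such that
\begin{enumerate}[label=\alph*),nosep]
\item $a\approx_Hb$ if and only if $\iota_H(a)=\iota_H(b)$;
\item the relation $\iota_H(a)=\alpha$ on $T\times T^*$ is local;
\item if $a$ has empty support, then $\iota_H(a)$ has empty support and does not depend on $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{name} is $\mathbf a=(a,K)$, where $a\in T$ and $K$ is a network with interior $\supp(a)$. It \emph{occurs} in $H$ if $H|_{\supp(a)}=K$. Names form a $k$-supported set, with $\supp(\mathbf a)=\supp(a)$. Two names are \emph{compatible} if their networks agree on the intersection of their supports. Any family of pairwise compatible names occurs in a common network, namely the one with the union of their arcs.

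Write $\mathbf a\sim\mathbf b$ if the names are compatible and $a\approx_Hb$ for a network $H$ in which both occur. By locality, the choice of $H$ does not matter. The relation $\sim$ is reflexive, symmetric and $\Sym(U)$-invariant. Since every $\approx_H$ is transitive,
\begin{equation}\label{eq:trans}
 \text{if $\mathbf a\sim\mathbf b\sim\mathbf c$ and $\mathbf a,\mathbf c$ are compatible, then $\mathbf a\sim\mathbf c$.}
\end{equation}

Let $T^*$ be the set of classes of the transitive closure of $\sim$. A class is supported by the support of any of its members, so least supports make $T^*$ a $k$-supported set. Let $\iota_H(a)$ be the class of $(a,H|_{\supp(a)})$. Then b), c) and the forward direction of a) are immediate. It remains to show that if $\mathbf a_0\sim\dots\sim\mathbf a_r$ and $\mathbf a_0,\mathbf a_r$ are compatible, then $\mathbf a_0\sim\mathbf a_r$.

Consider any chain $\mathbf a_0\sim\dots\sim\mathbf a_r$, and put $S_i=\supp(\mathbf a_i)$ and $S=\bigcap_iS_i$. Call $\pi\in\Sym(U)$ \emph{fresh} for the chain if it fixes $S$ pointwise and maps $S_r\setminus S$ outside $S_0$. We claim that $\mathbf a_0\sim\pi\mathbf a_r$ for every fresh $\pi$. Any two of the names $\pi\mathbf a_r$ differ by a permutation that fixes $S_0$ pointwise, so it is enough to prove this for one fresh $\pi$.

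We use induction on $r$; the case $r=0$ is trivial. For $r\ge1$, let $S'=\bigcap_{i\ge1}S_i$. Since $|U|\ge3k$, some $\pi$ fixes $S'$ pointwise and maps $S_r\setminus S'$ outside $S_0\cup S_1$. This $\pi$ is fresh for the chain that starts at $\mathbf a_1$, so $\mathbf a_1\sim\pi\mathbf a_r$. It is also fresh for the whole chain, and $S_0\cap\pi S_r=S\subseteq S_1$. Both $\mathbf a_0$ and $\pi\mathbf a_r$ agree with $\mathbf a_1$ on $S$, so they are compatible. Now \eqref{eq:trans} proves the claim.

Finally, choose $\pi$ that fixes $S$ pointwise and maps $S_r\setminus S$ outside $S_0\cup S_r$. It is fresh both for the given chain and for the chain $\mathbf a_r\sim\dots\sim\mathbf a_0\sim\dots\sim\mathbf a_r$. Hence $\mathbf a_0\sim\pi\mathbf a_r\sim\mathbf a_r$. If $\mathbf a_0$ and $\mathbf a_r$ are compatible, then \eqref{eq:trans} gives $\mathbf a_0\sim\mathbf a_r$.
\end{proof}

Through $\iota_H$, we regard the quotient graph as a labeled digraph on $T^*$. Elements outside the image of $\iota_H$ are isolated and have empty label, so they do not affect the recursion. The arcs, labels and in-degrees of this graph are equivariant, and hence so is $\Rec$.

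\subsubsection{Free segments}

Fix $k$ and $d$, and put
\[
 \kappa=2k+1,\qquad\Delta=2^d,\qquad L=\kappa^{(k+1)d+k+3},\qquad U=\{0,\dots,L\}\times\ZZ_2\times[k(\Delta+1)].
\]
The first coordinate of a vertex is its \emph{layer}. Vertices that agree in the first two coordinates are \emph{twins}. For $y\in\ZZ_2^L$, let $H_y$ be the network with all arcs of the forms
\[
 s\to(0,0,*),\qquad(i-1,\epsilon,*)\to(i,\epsilon+y_i,*)\quad(i\in[L],\ \epsilon\in\ZZ_2),\qquad(L,0,*)\to t .
\]
Here each $*$ is arbitrary. Then $t$ is reachable from $s$ exactly when $\sum_iy_i=0$. We let $Q_{k,d}=(H_{\delta_1},H_0)$, which has size $2^{O_k(d)}$. From now on we evaluate equivariant functions only on the networks $H_y$, and write $f_y$ for $f_{H_y}$.

A \emph{segment} is an interval $I\subseteq[L]$. It is \emph{free} for $a$ if $\supp(a)$ avoids layers $i-1$ and $i$ for all $i\in I$. A quantity depending on $y$ \emph{ignores} $I$ if it does not depend on the coordinates $y_i$ with $i\in I$. An equivariant function $f$ has \emph{radius} $\lambda$ if, for each $a$, the value $f_y(a)$ ignores every segment of length at least $\lambda$ that is free for $a$. Local functions have radius $1$.

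Let $|I|\ge\kappa\lambda$ and $|\supp(b)|\le k$. Each vertex of $\supp(b)$ excludes at most two indices, so among $\kappa$ disjoint subsegments of $I$ of length $\lambda$, one is free for $b$. Define $I_b=I$ if $I$ is free for $b$. Otherwise let $I_b$ be the leftmost subsegment of $I$ of length $\lambda$ that is free for $b$.

\begin{lemma}\label{lem:shrink}
Let $f_y(a,b)\in\{0,1\}$ be equivariant, where $b$ ranges over a $k$-supported set. Fix $a$ and a segment $I$ that is free for $a$, with $|I|\ge\kappa\lambda$. If $f_y(a,b)$ ignores $I_b$ for every $b$, then $\sum_bf_y(a,b)$ ignores $I$.

In particular, if $f$ has radius $\lambda$, then counting or existentially quantifying over $b$ gives a function of radius $\kappa\lambda$.
\end{lemma}

\begin{proof}
For $i,j\in I$, let $\gamma_{ij}\in\Sym(U)$ add $1$ to the second coordinate in the layers from $\min(i,j)$ to $\max(i,j)-1$. This permutation has square $1$, fixes $a$, preserves layers, and maps $H_{y+\delta_j}$ to $H_{y+\delta_i}$.

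Fix $i\in I$, and let $j(b)$ be the first index of $I_b$. It depends only on the set of layers that meet $\supp(b)$. So the map $b\mapsto\gamma_{i,j(b)}b$ is its own inverse, and in particular a bijection. We have
\[
 f_y(a,b)=f_{y+\delta_{j(b)}}(a,b)=f_{y+\delta_i}(a,\gamma_{i,j(b)}b),
\]
and summing over $b$ completes the proof.
\end{proof}

There is an arc $\alpha\to\beta$ in the graph on $T^*$ if and only if there exist $a,b\in T$ with $\iota_H(a)=\alpha$, $\iota_H(b)=\beta$ and $E_H(a,b)$. Labels are described in the same way, with one quantifier. Lemma~\ref{lem:shrink} therefore gives the following.

\begin{corollary}\label{cor:radius}
In the graph on $T^*$, the labels, the arc relation and the in-degrees have radius $\kappa^3$.
\end{corollary}

\subsubsection{The cost of dropping a vertex}

\begin{lemma}\label{lem:degree}
Suppose that $\alpha\to\beta$ is an arc for the network $H_y$, and $\supp(\alpha)\not\subseteq\supp(\beta)$. Then $\deg^-(\beta)\ge\Delta$.
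\end{lemma}

\begin{proof}
Let $v\in\supp(\alpha)\setminus\supp(\beta)$. Counting $v$ itself, at least $k\Delta$ twins $v'$ of $v$ lie outside $\supp(\beta)$. The permutation that exchanges $v$ and $v'$ is an automorphism of $H_y$ and fixes $\beta$. So it maps $\alpha$ to an in-neighbor of $\beta$ whose support contains $v'$. The support of one in-neighbor contains at most $k$ of these twins.
\end{proof}

Let $e(\ell)$ be the least $e\ge0$ with $\ell<\Delta^e$, and define the potential
\[
 \phi(\alpha,\ell)=(k+1)\,e(\ell)+k-|\supp(\alpha)|+3 .
\]

\begin{lemma}\label{lem:potential}
$\Rec(\alpha,\ell)$ ignores every segment $I$ that is free for $\alpha$ and has length at least $\kappa^{\phi(\alpha,\ell)}$.
\end{lemma}

\begin{proof}
We use induction on $\ell$. For $\ell=0$ the value is always false. Let $\ell\ge1$ and put $\lambda=\kappa^{\phi(\alpha,\ell)-1}$, so that $\lambda\ge\kappa^3$. The label of $\alpha$ ignores $I$ by Corollary~\ref{cor:radius}. Let $f_y(\alpha,\beta)$ indicate that $\beta$ belongs to the set counted in \eqref{eq:rec}. By Lemma~\ref{lem:shrink}, it suffices to show that $f_y(\alpha,\beta)$ ignores $I_\beta$ for each $\beta\in T^*$.

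Fix $y$ and $j\in I_\beta$. The segment $I_\beta$ is free for $\alpha$ and $\beta$ and has length at least $\lambda$. By Corollary~\ref{cor:radius}, the presence of the arc $\alpha\to\beta$ and the in-degree of $\beta$ are the same for $y$ and $y+\delta_j$. If the arc is absent, we are done. Otherwise let $\ell'=\lfloor(\ell-1)/\deg^-(\beta)\rfloor<\ell$. By induction, we need only check that $|I_\beta|\ge\kappa^{\phi(\beta,\ell')}$. There are three cases.
\begin{itemize}
\item If $\supp(\beta)=\supp(\alpha)$, then $I_\beta=I$ and $\phi(\beta,\ell')\le\phi(\alpha,\ell)$.
\item If $\supp(\beta)\supsetneq\supp(\alpha)$, then $\phi(\beta,\ell')\le\phi(\alpha,\ell)-1$.
\item Otherwise Lemma~\ref{lem:degree} gives $e(\ell')\le e(\ell)-1$. The size of the support falls by at most $k$, so again $\phi(\beta,\ell')\le\phi(\alpha,\ell)-1$.
\end{itemize}
In the last two cases, $|I_\beta|\ge\lambda\ge\kappa^{\phi(\beta,\ell')}$.
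\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
By Lemma~\ref{lem:quotient}, $\alpha_0=\iota_H(a_0)$ is independent of $H$ and has empty support. So $[L]$ is free for $\alpha_0$. Since $\ell<\Delta^d$, we have $\kappa^{\phi(\alpha_0,\ell)}\le L$. By Lemma~\ref{lem:potential}, $\Rec(\alpha_0,\ell)$ does not depend on $y$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:logic}}

\begin{proof}
Let $\varphi$ be any formula of $\LRK$. Choose $r\ge1$ at least as large as the length of every tuple of variables in its operators, and let $k=2r$. Fix $N$ and let $d=\lceil\sqrt{r\log_2(N+1)}\,\rceil$. Then every resource that occurs in $\varphi$ is less than $(N+1)^r\le2^{d^2}$.

We go through the subformulas of $\varphi$, each after its own subformulas, and maintain a pair $R$ that fools all those treated so far. We start with $R=P_{2,0}$. Every change has the form $R\leftarrow Q[R]$, so by Lemma~\ref{lem:subst} a query that is fooled stays fooled.

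Every pair fools the atoms, because each arc of a network has an interior endpoint. Boolean connectives and quantifiers over numbers require no change of $R$.

For the other operators, consider the digraphs $C[H[R]]$, with the free vertex variables of the new subformula assigned to vertices of $C$. These vertices have empty support. By Lemma~\ref{lem:subst}, the formulas already fooled by $R$ then define local functions of the bound tuples, and each bound tuple ranges over a $k$-supported set.
\begin{itemize}
\item For a counting operator or a quantifier over vertices, $P_{2,2k}[R]$ fools the new subformula by Lemma~\ref{lem:linear}~a).
\item For a rank operator over $\FF_p$, the pair $P_{p,2k}[R]$ fools it for the same reason.
\item For an $\mathsf{lrec}$ operator we take two steps. The relation $\approx$ generated by $\psi_=$ is itself a family of queries, whose arguments are two tuples and the parameters. By Lemma~\ref{lem:linear}~b), it is fooled by $R'=P_{2,2k}[R]$. The pair $R'$ also fools $\psi_E$ and $\psi_\Lambda$. So on the digraphs $C[H[R']]$ all three are local, and $\approx$ is an equivalence relation for every $H$. The starting tuple of the recursion has empty support. By Theorem~\ref{thm:rec}, $Q_{k,d}[R']$ fools the new subformula.
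\end{itemize}

We end with a pair $(G^0,G^1)$ that fools $\varphi$. The number of substitutions, the primes and $k$ depend only on $\varphi$. By \eqref{eq:subst}, the pair has size $2^{O_\varphi(\sqrt{\log N})}$, which is at most $N$ when $N$ is large. Let $C$ have no arcs, and consist of the marked vertices $s,t$ and enough further vertices to bring the total to $N$. Then $D^0=C[G^0]$ and $D^1=C[G^1]$ are the required networks.

For the last statement, let $\varphi$ be a sentence and add the arc $t\to s$ to $C$. Now $C[G^0]$ is acyclic and $C[G^1]$ is not, but $\varphi$ has the same value on both.
\end{proof}

\section{Future directions}

Choiceless Logarithmic Space, introduced by Gr\"adel and Schalth\"ofer \cite{GS}, strictly extends $\LREC$ by iterations on hereditarily finite sets. Theorem~\ref{thm:logic} does not cover these iterations.

\begin{question}
Is directed reachability definable in Choiceless Logarithmic Space?
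\end{question}

Our gadget has size $2^{\Theta(p)}$, so the exponent in Theorem~\ref{thm:formula} is of order $(\log n)/p$. At the other extreme, the programs of Corollary~\ref{cor:rational} work over $\FF_p$ as soon as $p$ exceeds the largest possible number of accepting paths.

\begin{question}
Does $\Reach_n$ require symmetric span programs of superpolynomial size over $\FF_p$ whenever $p=p(n)$ is polynomially bounded?
\end{question}

Finally, our proofs rely on a large symmetry group, and they say nothing about devices that may use an order. A natural next step is to weaken this assumption.

\begin{question}
For which subgroups of $\Sym(U)$ do invariant switching networks for $\Reach_n$ require superpolynomial size?
\end{question}

For the trivial group, such a lower bound is equivalent to $\mathsf{NL}\not\subseteq\mathsf L/\mathrm{poly}$.

\end{document}
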